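\documentclass[11pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem*{mt*}{Main Theorem}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\CP{{\mathbb{CP}^2}}
\newcommand\CPb{{\overline{\mathbb{CP}}{}^2}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fc{{\mathfrak c}}
\newcommand\fe{{\mathfrak e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Realization of anti-invariant cohomology]{On the realization of anti-invariant cohomology on almost complex four-manifolds}
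\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T.-J. Li and W. Zhang associated to an almost complex structure $J$ the group $H^-_J$ of classes of closed $J$-anti-invariant $2$-forms. On a closed $4$-manifold this group is positive definite and orthogonal to a characteristic element. We prove a stable converse. Let $X$ be any closed oriented $4$-manifold and $P\subset H^2(X;\R)$ an irrational subspace of dimension at most three with these two properties. Then, after connected sum with copies of $\CP$ and $\CPb$ and a change of smooth structure, $P$ is the anti-invariant cohomology of a tamed almost complex structure. In particular the condition $\dim H^-_J=3$, which was conjectured to force integrability, places no restriction on the fundamental group.
\end{abstract}

\maketitle

\section*{Introduction}
Let $(M,J)$ be a compact complex surface. The real parts of its holomorphic $2$-forms span a positive definite subspace of $H^2(M;\R)$, and it is a classical problem to determine which subspaces arise in this way. The problem makes sense without integrability. For an almost complex structure $J$, T.-J. Li and W. Zhang \cite{LZ} consider the subgroups $H^+_J$ and $H^-_J$ of $H^2(M;\R)$ formed by the classes of closed forms with $\alpha(J\cdot,J\cdot)=\alpha$ and $\alpha(J\cdot,J\cdot)=-\alpha$, respectively. On a closed $4$-manifold these subgroups are complementary, by a theorem of T. Dr\u{a}ghici, T.-J. Li and W. Zhang \cite{DLZ1}.

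In dimension four, the known results suggest that closed anti-invariant forms are rare and behave like holomorphic ones. The number $h^-_J=\dim H^-_J$ vanishes for generic $J$ \cite{TWZZ}. R. Hind, C. Medori and A. Tomassini \cite{HMT} raised the problem of finding a closed form in a given class which is anti-invariant for some $J$, and they proved a unique continuation theorem which excludes compactly supported solutions. L. Bonthrone and W. Zhang \cite{BZ} showed that the zero set of such a form is a $J$-holomorphic curve in the canonical class. It is conjectured in \cite[Conjecture 2.5]{DLZ2} that $h^-_J\geq3$ implies that $J$ is integrable, although the analogous statement fails on open manifolds \cite{HT}. The compact examples with $h^-_J>0$ in \cite{DLZ2,FT,HT} all live on complex surfaces or on solvmanifolds.

Two conditions on $H^-_J$ follow from these results: it is positive definite, and it is orthogonal to $c_1(J)$. The latter is a {\em characteristic element}, that is, an integral lift of $w_2$. In this paper we show that, in a stable sense and up to dimension three, there are no further conditions on an irrational subspace. For a closed oriented $4$-manifold $X$ set
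$$
X_{p,q}=X\,\#\,p\,\CP\,\#\,q\,\CPb ,
$$
and regard $H^2(X;\R)$ as a subspace of $H^2(X_{p,q};\R)$. Call $P\subset H^2(X;\R)$ {\em irrational} if no non-zero element of $P$ takes integer values on all of $\pi_2(X)$. For simply connected $X$ this says that $P$ contains no non-zero rational class.

\begin{mt*}
Let $X$ be a closed connected oriented smooth $4$-manifold and let $P\subset H^2(X;\R)$ be an irrational subspace with $\dim P\leq3$. The following are equivalent:
\begin{enumerate}
\item[a)] $P$ is positive definite and orthogonal to a characteristic element;
\item[b)] for some $p,q$, the topological manifold $X_{p,q}$ has a smooth structure and an almost complex structure $J$, inducing the orientation, with $H^-_J=P$.
\end{enumerate}
When they hold, $J$ can be chosen to be tamed by a symplectic form.
\end{mt*}

By \cite{OAI}, a tamed $J$ is in fact almost K\"ahler; our proofs do not use this. The theorem implies that {\em every} closed oriented $4$-manifold is a topological connected summand of a tamed almost complex manifold with $h^-_J=3$, with simply connected complementary summand (Corollary \ref{cor}). So the conjecture of \cite{DLZ2} fails even up to homotopy equivalence. The statement is modelled on Taubes' stable existence theorem for anti-self-dual metrics \cite{T1}. On the symplectic side, the closest results are Gompf's realization of all finitely presented groups \cite{G} and the domination theorem of Fine and Panov \cite{FP}, neither of which produces anti-invariant forms.

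For tamed $J$ the change of smooth structure cannot be avoided, since the standard $X_{p,q}$ is not symplectic when $p\geq2$ \cite{T2}. We do not know whether irrationality can be dropped (see Remark \ref{rational}), and we do not treat subspaces of dimension greater than three.

In section \ref{prelim} we encode three anti-invariant forms on a surface bundle by a single complex form, subject to a linear equation and an open condition. In section \ref{bundles} we dominate $X$ by a surface bundle, using a theorem of Galatius and Randal-Williams \cite{GRW}, and we solve the equation there. The main point is formula \eqref{main}, in which a rapidly growing holomorphic function on the base overwhelms the variation of the fibres. The forms so obtained have large volume, and we correct this by spreading the given classes over many small copies. In section \ref{gluing} the copies are glued together and the fundamental group of the base is removed. Section \ref{proof} eliminates unwanted anti-invariant forms and identifies the resulting manifold and classes.

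\section{Preliminaries}\label{prelim}
\subsection{Anti-invariant forms in dimension four}
Manifolds are oriented, and cohomology has real coefficients unless otherwise stated. For a map $u:M\to X$ of closed $4$-manifolds, $u_!:H^2(M)\to H^2(X)$ is the adjoint of $u^*$ for the intersection forms. A {\em triple} is an element $\fb=(\fb_1,\fb_2,\fb_3)$ of $H^2(M)\otimes\R^3$. We write $G(\fb)=(\fb_i\cdot\fb_k)$ for its Gram matrix and $\fb'=\fb_1+i\fb_2$.

Let $(M,J)$ be a closed connected almost complex $4$-manifold, and let $\mathcal Z^-_J$ be its space of closed anti-invariant forms. We shall use the following facts.
\begin{enumerate}
\item[(F1)] $\mathcal Z^-_J$ consists of self-dual harmonic forms, so it is isomorphic to $H^-_J$, which is positive definite. It is the kernel of a self-adjoint elliptic operator depending smoothly on $J$ (Lejmi; see \cite[Lemma 2.3]{DLZ2}). Hence, in a smooth family, $h^-_J$ is upper semicontinuous, and $\mathcal Z^-_J$ varies smoothly where $h^-_J$ is constant.
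\item[(F2)] A form in $\mathcal Z^-_J$ which vanishes on a non-empty open set is zero \cite[Theorem 4.1]{HMT}.
\item[(F3)] The zero set of a non-zero form in $\mathcal Z^-_J$ supports a $J$-holomorphic curve in the canonical class \cite[Theorem 1.1]{BZ}. Hence $H^-_J$ is orthogonal to $c_1(J)$.
\end{enumerate}

A complex $2$-form $\Omega$ is {\em definite} if $\Omega\wedge\bar\Omega>|\Omega\wedge\Omega|$, that is, if $\re\Omega$ and $\im\Omega$ span a positive definite plane at each point. There is then a unique $J$ such that $\Omega=\theta+\nu\bar\theta$ with $\theta$ of type $(2,0)$ and $|\nu|<1$. Its anti-invariant forms are the forms $\re(g\Omega)$, with $g$ a complex function. A $2$-plane on which $\Omega$ vanishes is $J$-invariant.

\subsection{Admissible forms}
Let $\pi:E\to\Sigma$ be a smooth bundle over a closed connected Riemann surface, with closed connected fibres of genus at least two. Let $x$ be a non-constant meromorphic function on $\Sigma$. By a {\em configuration} we mean the union of a closed embedded surface transverse to the fibres and finitely many fibres, including those over the poles and the critical points of $x$.

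\begin{definition}
A closed complex $2$-form $\Omega$ on $E$ is {\em $x$-admissible} if
\begin{equation}\label{eq}
\re(dx\wedge\Omega)=0
\end{equation}
away from the poles of $x$, and there is a configuration $Z$ such that
\begin{itemize}
\item $\Omega$ is definite on $E\setminus Z$ and vanishes on the transverse part of $Z$;
\item $\pi$, $\Omega$ and $x\Omega$ are holomorphic for a complex structure defined near $Z$.
\end{itemize}
\end{definition}

The almost complex structure $J$ of such a form extends smoothly over $Z$. The forms
$$
\alpha_1=\re\Omega,\qquad\alpha_2=\im\Omega,\qquad\alpha_3=\re(x\Omega)
$$
are smooth and $J$-anti-invariant, and \eqref{eq} says that $\alpha_3$ is closed. We denote the triple of their classes by $\fb(\Omega)$. By \eqref{eq}, $\Omega$ restricts to zero on the fibres, so these are $J$-holomorphic.

\begin{lemma}\label{deform}
Let $\Omega$ be $x$-admissible and let $Y\supset Z$ be a configuration. For every sufficiently small triple $\mathfrak d$ which restricts to zero on $Y$, there is an $x$-admissible form, equal to $\Omega$ near $Y$, whose triple is $\fb(\Omega)+\mathfrak d$. If an involution of the bundle preserves $x$, $\Omega$, $Y$ and $\mathfrak d$, the new form can be chosen invariant.
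\end{lemma}

\begin{proof}
Represent $\mathfrak d'$ and $\mathfrak d_3$ by closed forms $\beta$ and $\beta_3$ vanishing near $Y$. On a fibre $F\not\subset Y$ they have integral zero and compact support in the connected surface $F\setminus Y$, so they have compactly supported primitives there. Locally on $\Sigma$ these primitives are given by a linear operator, and we patch them by a partition of unity on $\Sigma$. After subtracting exact forms we may thus assume that $\beta$ and $\beta_3$ also restrict to zero on every fibre.

Since $dx\neq0$ off $Y$, we can now write
$$
\re(x\beta)-\beta_3=\re(dx\wedge\lambda)
$$
with a complex $1$-form $\lambda$ vanishing near $Y$. The closed form $\psi=\beta+d\lambda$ satisfies $\re(x\psi)=\beta_3+d\re(x\lambda)$. Hence $\Omega+\psi$ satisfies \eqref{eq} and has the required triple. Choose $\psi$ for a basis of the space of triples in question and extend linearly. Then $\Omega+\psi$ is definite off $Z$ when $\mathfrak d$ is small. For the last assertion, average $\psi$.
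\end{proof}

\section{Surface bundles}\label{bundles}
From now on $X$ is a closed connected $4$-manifold with a characteristic element $\fc$.

\subsection{Families of holomorphic $1$-forms}
We begin with the topological input.

\begin{prop}\label{family}
There are a surface bundle $E\to S$ over a closed connected surface, with a section and with fibre $F$ of genus $g\geq10$, and a map $u:E\to X$ of degree one, constant near the section, such that:
\begin{enumerate}
\item[i)] the fibres carry smoothly varying complex structures and holomorphic $1$-forms $\eta$, whose zeros are simple and lie off the section;
\item[ii)] the zeros form a connected surface $C$, and in real homology $u_*[C]$ is Poincar\'e dual to $-\fc$, while $u_*[F]=0$;
\item[iii)] $\pi_1(F)\to\pi_1(X)$ is onto, and its kernel is normally generated by the elements $\phi(\gamma)\gamma^{-1}$, where $\gamma\in\pi_1(F)$ and $\phi$ is a monodromy.
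\end{enumerate}
\end{prop}

\begin{proof}
{\em Step 1: the bundle.} Map a $3$-dimensional handlebody to $X$, surjectively on $\pi_1$. Let $u_0:F\to X$ be the restriction to its boundary, taken to be constant on a disc. Then $u_{0*}[F]=0$. Let $\mathcal M$ be the component of $u_0$ in the homotopy quotient of the space of maps $F\to X$ by the diffeomorphism group of $F$, both taken relative to the disc. A map $S\to\mathcal M$ gives a bundle $E\to S$ containing a trivial disc bundle, and a map $u:E\to X$ which is constant on the latter. To {\em stabilize} is to add to $F$ a handle on which $u_0$ is constant.

Let $MT\theta$ be the Thom spectrum of the negative of the universal plane bundle over $X\times BSO(2)$. By \cite[Theorem 1.5]{GRW}, which holds for surfaces and for arbitrary $\pi_1(X)$, the Pontrjagin--Thom map from the limit of $\mathcal M$ under stabilization to a component of $\Omega^\infty MT\theta$ is an isomorphism on integral homology. Suppose that $W$ is a closed $4$-manifold with a map to $X$, and that $TW$ is stably isomorphic to an oriented plane bundle with Euler class $e$. These data define an element of $\pi_2MT\theta$. After stabilizing, its Hurewicz image is represented by a closed connected surface $S\to\mathcal M$. Every class in $H^4(X\times BSO(2))$ then takes the same value on $W$ as on the bundle $E$, equipped with its vertical tangent bundle.

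Take $W=X_{p,q}\#(S^2\times S^2)$ of signature zero, with its collapse map to $X$. Let $e$ be the sum of $\fc$, the generators of the $p+q$ summands, and the class $(2,2m)$ on $S^2\times S^2$. As $e$ is characteristic, $e^2$ is divisible by $8$, so we can choose $m$ with $e^2=0$. Then $TW$ and the plane bundle have the same $w_2$, and both have $w_4=0$ and $p_1=0$. They are therefore stably isomorphic \cite{DW}. We obtain $u:E\to X$ of degree one whose vertical Euler class $e$ satisfies $u_!e=\fc$ and $e^2=0$.

{\em Step 2: the monodromy.} As in \cite{ABKP}, we impose relations by Dehn twists. The kernel of $\pi_1(F)\to\pi_1(X)$ is normally generated by finitely many immersed loops. By stabilizing, we can bridge their double points and lead each of them once over a further handle. Adding the standard curves of the new handles, we get non-separating simple closed curves which normally generate the kernel. We may also assume $g\geq10$.

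Up to homotopy $u_0$ is constant near any one of these curves, so the Dehn twist $\phi$ along it is the monodromy of a loop in $\mathcal M$. Attach a handle to $S$ and map it onto this loop. This does not change the homology class of $S$. If $\gamma$ meets the curve once, then $\phi(\gamma)\gamma^{-1}$ is conjugate to the curve or its inverse. This gives iii).

{\em Step 3: the $1$-forms.} The Riemann surfaces with a non-constant meromorphic function of degree at most $5$ form an analytic subset of Teichm\"uller space of dimension at most $2g+5$, hence of complex codimension at least two. Choose complex structures on the fibres avoiding this subset. By Riemann--Roch, every effective divisor of degree at most $5$ then imposes independent conditions on holomorphic $1$-forms.

Let $\mathcal A\to S$ be the affine bundle of holomorphic $1$-forms which take the value $1$ on a fixed tangent vector at the centre of the disc. Its real dimension is $2g$. For $m\leq3$, the forms in $\mathcal A$ with a marked zero of order at least $m$ make up an affine bundle $\mathcal I_m$ over the complement of the section in $E$. So $\mathcal I_m$ is a connected manifold of dimension $2g+2-2m$. Likewise, the forms with two distinct marked zeros of orders at least $(1,2)$, respectively $(2,2)$, make up a manifold of dimension $2g-2$, respectively $2g-4$.

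Let $\Delta\subset\mathcal A$ be the set of forms with a multiple zero, and $\Delta_0\subset\Delta$ the set of those with one double zero and otherwise simple zeros. The map $\mathcal I_2\to\mathcal A$ is proper and is an immersion off $\mathcal I_3$. By the dimension counts, $\Delta_0$ is a connected oriented submanifold of codimension two, $\Delta\setminus\Delta_0$ has codimension at least four, and the part of $\mathcal I_1$ over $\mathcal A\setminus\Delta$ is a connected covering space.

The intersection number of a generic section $\eta$ of $\mathcal A$ with $\Delta_0$ counts the zeros of the fibrewise $1$-jet of $\eta$. This jet is a section of an extension of the vertical canonical bundle by its square, so the number is $2e^2=0$. Remove the intersection points in pairs of opposite sign, by tubing along arcs in $\Delta_0$. Then attach handles mapped onto loops in $\mathcal A\setminus\Delta$ which together permute the zeros transitively. We get a surface mapped to $\mathcal A\setminus\Delta$ which has degree one over $S$, and we pull everything back to it. Now i) holds and $C$ is connected. Since $C$ is dual to $-e$, ii) holds. A map of degree one is onto on $\pi_1$, so iii) persists.
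\end{proof}

We fix one fibre $F$, with its marked point, its form $\eta_0$ and its map $u_0:F\to X$. Reversing the orientation of $S$ gives a second bundle with the same fibre, for which $u$ has degree $-1$.

\subsection{Blocks}
The pieces to be glued in the next section are the following.

\begin{definition}
A {\em block} consists of a bundle $E\to\Sigma$ with fibre $F$ and a section, a map $u:E\to X$ constant near the section, a meromorphic function $x$ of degree two on $\Sigma$, and an $x$-admissible form $\Omega$. We require that, for some $1$-form $\vartheta$ on $\Sigma$ with $\vartheta$ and $x\vartheta$ holomorphic,
\begin{itemize}
\item a neighborhood of the section is a product $\Sigma\times\{|z|<r\}$, on which $\Omega=\vartheta\wedge dz$;
\item over a neighborhood of the poles of $x$ the bundle and its section are products, with $\Omega=\vartheta\wedge\eta_0$ and $u=u_0$.
\end{itemize}
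\end{definition}

\begin{prop}\label{block}
There are blocks $E_+$ and $E_-$ such that $u$ has degree $\pm1$ on $E_\pm$, property {\rm iii)} of Proposition \ref{family} holds, $u^*\fa$ restricts to zero on $Z$ whenever $\fa\cdot\fc=0$, and $u_!\fb(\Omega)=0$.
\end{prop}

\begin{proof}
Take the bundle of Proposition \ref{family}, with either orientation of $S$. Choose a polynomial $D$ of odd degree, with simple roots in $|x|<1$, such that
$$
\Sigma'=\{(x,y)\ \vert\ y^2=D(x),\ |x|\leq1\}
$$
is diffeomorphic to $S$ minus a disc. Pull back the family by a map $\Sigma'\to S$ of degree one which collapses neighborhoods of the boundary and of the points $y=0$ to the base point. The family is then the product with $(F,\eta_0,u_0)$ outside a compact set $K$ disjoint from the boundary and from $\{y=0\}$.

Let $z$ and $\zeta$ be the fibrewise primitives of $\eta$, defined near the section and near $C$ respectively, which vanish there. Locally $\zeta=t^2$, where $t$ is a smooth function which is a holomorphic coordinate on each fibre. Enlarging $K$ slightly, extend $\eta$ to a complex $1$-form on the total space, equal to $dz$ near the section, to $d\zeta$ near $C$, and to $\eta_0$ outside the preimage of $K$. Since $d\eta$ restricts to zero on the fibres,
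$$
d\eta=dx\wedge\xi_1+d\bar x\wedge\xi_2 ,
$$
where $\xi_1,\xi_2$ are supported over $K$, away from $C$ and the section.

Let $f$ be a function on $\Sigma'$ such that $f$ and $f'=df/dx$ are holomorphic. Set
\begin{equation}\label{main}
\Omega=d\lambda,\qquad\lambda=f'\eta+f\xi_1+\bar f\,\bar\xi_2 .
\end{equation}
Then
$$
\re(dx\wedge\lambda)=\re\left(df\wedge\eta+f\,dx\wedge\xi_1+f\,d\bar x\wedge\xi_2\right)=d\re(f\eta).
$$
Hence \eqref{eq} holds, and moreover $\re(x\Omega)=d\re(x\lambda-f\eta)$.

Outside the supports of the $\xi_i$ we have $\Omega=\vartheta\wedge\eta$, where $\vartheta=df'$. This form is definite wherever it does not vanish. It is holomorphic for the product structure outside the preimage of $K$, and near $C$ it is holomorphic for the structure given by $t$ and a coordinate on the base. Take $f=f_k=y^3e^{kx}$. On $K$ we have $f'/f''=O(1/k)$ and $f/f''=O(1/k^2)$, so that
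$$
\Omega/f''=dx\wedge\eta+O(1/k).
$$
Fix $k$ so large that $f''$ has no zeros on $K$ and $\Omega$ is definite on the supports of the $\xi_i$. Both properties persist for $f$ near $f_k$.

It remains to close up the base. Let $\mathcal O$ be the space of holomorphic functions on $|x|<2$. For $v\in\mathcal O$, let $T(v)$ be the vector of periods of $v\,dx/y$ and $xv\,dx/y$ over a basis of $H_1(\Sigma';\Z)$. If $T(v)=0$, these forms have unique primitives $\Phi$ and $\Psi$ which are odd in $y$. Then $f=x\Phi-\Psi$ satisfies $f'=\Phi$ and $df'=v\,dx/y$, and it depends continuously on $v$. The function $f_k$ arises in this way from $v_k=yf_k''$.

The image $V$ of $T$ is finite dimensional and polynomials are dense in $\mathcal O$. So for $d$ large the space $\mathcal O_d$ of polynomials of degree at most $d$ maps onto $V$, and it contains an element of $\ker T$ as close to $v_k$ as we wish. Fix $m\geq2d+6$ and put $s_\epsilon=(1-(\epsilon x)^m)^{1/2}\in\mathcal O$. As $\epsilon\to0$, the linear maps $\mathcal O_d\to V$, $v\mapsto T(v/s_\epsilon)$, converge to a surjection, so their kernels converge. For small $\epsilon>0$ we can therefore find $v\in\mathcal O_d$ such that $v/s_\epsilon$ lies in $\ker T$ and is close to $v_k$. We use the corresponding $f$ in \eqref{main}.

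Let $\Sigma$ be the closed hyperelliptic curve $w^2=D(x)(1-(\epsilon x)^m)$. It contains $\Sigma'$, through $w=ys_\epsilon$, and its genus is at least $d+2$. So $\vartheta=v\,dx/w$ and $x\vartheta$ are holomorphic on $\Sigma$. Extend the bundle over $\Sigma$ as a product, with $\Omega=\vartheta\wedge\eta_0$ and $u=u_0$. This is a block, and $Z$ consists of $C$ and fibres. All its properties except the last follow from Proposition \ref{family}.

Finally, $u$ factors through $u_0$ outside the preimage of $K$, and $u_0^*$ vanishes on $H^2(X)$. So every class in $u^*H^2(X)$ has a representative supported over the interior of $\Sigma'$. There $\alpha_1,\alpha_2,\alpha_3$ are exact, and Stokes' Theorem gives $u_!\fb(\Omega)=0$.
\end{proof}

In the next statement we exploit the fact that $u_!\fb$ is linear in $\fb$, while $G(\fb)$ is quadratic.

\begin{prop}\label{numbers}
Let $\fa$ be a triple on $X$, orthogonal to $\fc$, with $G(\fa)=I$. There are finitely many blocks $E_l$, with triples $\fb_l$, such that
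$$
\sum_l\deg(u|_{E_l})=1,\qquad\sum_lu_!\fb_l=\fa,\qquad\sum_lG(\fb_l)=I .
$$
In each block $u^*\fa$ restricts to zero on $Z$, and at least one block has property {\rm iii)} of Proposition \ref{family}.
\end{prop}

\begin{proof}
For $\kappa\in\C^*$ write $\kappa\cdot\fb=(\kappa\fb',|\kappa|\fb_3)$. Replacing $(x,\Omega)$ by $(|\kappa|x/\kappa,\kappa\Omega)$ turns a block with triple $\fb$ into one with triple $\kappa\cdot\fb$. Let $\fb_\pm$ be the triples of $E_\pm$. Apply Lemma \ref{deform} to $E_+$, with $Y$ the union of $Z$ and the section. We find $R>0$ such that $\fb_++\kappa^{-1}\cdot u^*\fa$ is the triple of a block whenever $|\kappa|=R$.

Let $n\geq3$. Take $n$ copies of $E_+$ and $n-1$ copies of $E_-$, with the triples
$$
\frac1n\left(Re^{\pi il/n}\cdot\fb_++u^*\fa\right),\ \ 1\leq l\leq n,\qquad
\frac1n\,e^{\pi il/(n-1)}\cdot\fb_-,\ \ 1\leq l\leq n-1 .
$$
Since $u_!\fb_\pm=0$, these blocks satisfy the first two equations. The sum $G_n$ of their Gram matrices is $O(1/n)$. The squares of the phases sum to zero in each group and $(\fa')^2=0$, so $\sum(\fb_l')^2=0$. This means that the upper left $2\times2$ corner of $G_n$ is scalar. Fix $n$ so large that $I-G_n$ is positive definite.

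Add the block $E_0=\Sigma_0\times F$, with $u=u_0$ and $\Omega=(dx/y)\wedge\eta_0$, where $\Sigma_0$ is the genus two curve $y^2=x^5-1$. It contributes nothing to the first two equations. Its Gram matrix is positive definite by (F1), with scalar upper left corner. For $\kappa,\mu>0$ and $\nu\in\C$, replacing $(x,\Omega)$ by $(\mu x+\nu,\kappa\Omega)$ changes its triple $\fb$ into $\kappa(\fb',\mu\fb_3+\re(\nu\fb'))$. By Gram--Schmidt we can make its Gram matrix equal to $I-G_n$.
\end{proof}

\section{Gluing}\label{gluing}
Admissible forms can be modified locally, as long as they do not acquire new zeros. We first put them in a normal form near a fibre.

\begin{lemma}\label{straight}
Let $\eta$ be a holomorphic $1$-form with simple zeros on a closed Riemann surface $\tilde F$. Suppose that an $x$-admissible form equals $\vartheta\wedge\eta$ on $B\times\tilde F$, where $x$ is a coordinate on the disc $B$ and $\vartheta$ is holomorphic without zeros. Then it can be changed over a compact subset of $B$ into an $x$-admissible form, with the same triple and the same $Z$, which equals $dx\wedge\eta$ near the central fibre.
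\end{lemma}

\begin{proof}
Let $\zeta$ be a smooth function on $\tilde F$ which, near each zero of $\eta$, is the primitive of $\eta$ vanishing at that zero. Then $\eta^\circ=\eta-d\zeta$ is closed and vanishes near the zeros. For a smooth function $f$ on $B$ set
$$
\lambda=f_x\,\eta^\circ+\overline{f_{\bar x}\,\eta^\circ}-f_{xx}\,\zeta\,dx .
$$
Then $\re(dx\wedge\lambda)=d\re(f\eta^\circ)$, so $d\lambda$ satisfies \eqref{eq}. We compute
$$
d\lambda=f_{xx}\,dx\wedge\eta+f_{x\bar x}\,d\bar x\wedge\eta^\circ+\overline{df_{\bar x}\wedge\eta^\circ}+\zeta f_{xx\bar x}\,dx\wedge d\bar x .
$$
The last term contributes neither to $d\lambda\wedge d\lambda$ nor to $d\lambda\wedge d\bar\lambda$. So there is $\delta>0$ such that $d\lambda$ is definite off the zeros of $\eta$ whenever
\begin{equation}\label{small}
|df_{\bar x}|<\delta|f_{xx}| .
\end{equation}
Near a zero, where $\zeta=t^2$, we have $d\lambda=dx\wedge d(f_{xx}t^2)$. This is holomorphic in the coordinates $x$ and $f_{xx}^{1/2}t$.

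Assume that $B$ is centred at $x=0$. The given form is $d\lambda$ for a holomorphic function $f=\frac12cx^2+O(|x|^3)$ with $c\neq0$. Cut off the remainder in a small annulus $\rho\leq|x|\leq2\rho$; this changes the second derivatives by $O(\rho)$. In $|x|\leq\rho$ take
$$
f=\tfrac12x^2\exp\left(\chi(\log|x|)\log c\right),
$$
where $\chi$ equals $1$ near $\log\rho$, vanishes near $-\infty$, and has very small first and second derivatives. Then \eqref{small} holds, and $f=\frac12x^2$ near $0$. The primitives $\lambda$ and $\re(x\lambda-f\eta^\circ)$ have been changed only over a compact subset of $B$, so the triple is the same.
\end{proof}

A {\em standard chart} for closed anti-invariant forms $\alpha_1,\alpha_2,\alpha_3$ is an open set with $J$-holomorphic coordinates $(x,z)$, in which $\alpha_1+i\alpha_2=dx\wedge dz$ and $\alpha_3=\re(x\,dx\wedge dz)$. An admissible form has standard charts at all points of $E\setminus Z$ close to $Z$.

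\begin{theorem}\label{glue}
Let $\fa$ be a triple on $X$, orthogonal to $\fc$, with $G(\fa)=I$. There are a compact $4$-manifold $Q$ whose boundary is the product $\Sigma\times S^1$ of a closed connected surface and a circle, a map $u:Q\to X$ constant near the boundary, and simply connected compact $4$-manifolds $N_j$, $j\geq0$, with the following properties. Set $M_j=Q\cup_{\Sigma\times S^1}N_j$ and extend $u$ by a constant. Then:
\begin{enumerate}
\item[i)] $u:M_j\to X$ has degree one and is an isomorphism on $\pi_1$;
\item[ii)] $b^\pm(N_j)\geq4j$;
\item[iii)] if $j\geq1$ and $\Gamma\subset\R^3$ is a dense subgroup, then $M_j$ has a tamed almost complex structure and three closed anti-invariant forms, with a standard chart, whose triple is
$$
u^*\fa+\sum_i\fe_i\otimes t_i .
$$
Here $t_i\in\Gamma$, and the $\fe_i$ are primitive integral classes in $\ker u_!$ with $\fe_i\cdot\fe_k=0$ for all $i,k$.
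\end{enumerate}
\end{theorem}

\begin{proof}
Take the blocks $E_l\to\Sigma_l$ of Proposition \ref{numbers}. Fix $r$ so small that in each of them $\Omega=\vartheta\wedge dz$ and $u$ is constant near $\Sigma_l\times\{|z|\leq r\}$. Let $E_l^\circ$ be the complement of $\Sigma_l\times\{|z|<r\}$.

{\em Step 1: doubling.} For $0<2\epsilon<r$ put $z=t+\epsilon^2/t$, and let $A_0=\{t\in\C^*\ \vert\ |z|\leq r\}$. This annulus is a branched double cover of the disc $|z|\leq r$, and $dz$ has two simple zeros on it. The involution $\tau(t)=-\epsilon^2/t$ sends $z$ to $-z$, exchanges the boundary circles and has two fixed points.

We now use the classical slit construction for translation surfaces. Cut the surface along a short straight segment $\ell$ in general position and along $\tau\ell$, and reglue the sides crosswise by a translation. This adds one handle and two simple zeros of $dz$. The involution persists and has two new fixed points, at the midpoints of the glued sides. Let $A_j$ be the result of $j$ such operations. It has the same flat area as $A_0$, and $A_j/\tau$ is a disc.

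Let $\sigma$ be the hyperelliptic involution of $\Sigma_l$, so that $\sigma^*x=x$ and $\sigma^*\vartheta=-\vartheta$. Form
$$
\tilde E_l=E_l^\circ\cup(\Sigma_l\times A_j)\cup E_l^\circ .
$$
The first copy of $E_l^\circ$ is attached to one boundary component by $(s,z)\mapsto(s,z)$, and the second copy to the other by $(s,z)\mapsto(\sigma s,-z)$. This is a bundle over $\Sigma_l$, the second copy being projected by $\sigma\circ\pi$. It has an involution $\iota$ which exchanges the two copies and equals $\sigma\times\tau$ in the middle. Extend $\Omega$ by $\vartheta\wedge dz$ and $u$ by a constant. Both are $\iota$-invariant, and $\Omega$ is $x$-admissible. Near the poles of $x$ the bundle is a product and $\Omega=\vartheta\wedge\tilde\eta$, where the fibre $\tilde F$, the form $\tilde\eta$ and the map $\tilde F\to X$ do not depend on $l$.

{\em Step 2: joining.} For each $l\neq0$ choose points of $\Sigma_l$ and of $\Sigma_0$ at which $x$ takes the same large generic value, using different values for different $l$. By Lemma \ref{straight} we may assume that $\Omega=dx\wedge\tilde\eta$ over neighborhoods of both points. Slit $\Sigma_l$ and $\Sigma_0$ there along the same short segment of the $x$-plane, and reglue crosswise, together with the bundles. Perform the $\iota$-images of these operations at the conjugate points.

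We obtain a bundle $\tilde M\to\Sigma$ with an involution $\iota$, an invariant map $u$ and an invariant $x$-admissible form $\Omega$. The fibres over the ends of the slits are added to $Z$. The surface $\Sigma$ is connected, of genus $h\geq2$, and $\Sigma/\sigma$ is a connected sum of spheres, hence a sphere. As a manifold,
$$
\tilde M=Q\cup(\Sigma\times A_j)\cup Q ,
$$
where $Q\to\Sigma$ is obtained from the $E_l^\circ$ by fibre sums. Up to diffeomorphism, $Q$ and $u|_Q$ do not depend on $j$.

{\em Step 3: the quotient.} The fixed points of $\iota$ are isolated and lie in $Z\cap(\Sigma\times A_j)$. Let $N_j$ be the minimal resolution of the nodes of $(\Sigma\times A_j)/\iota$, so that $M_j$ is the resolution of $\tilde M/\iota$. Invariant holomorphic $2$-forms extend over the exceptional curves. Hence $\Omega$, or any invariant $x$-admissible form equal to it near $Z$, defines on $M_j$ an almost complex structure $J$ and three closed anti-invariant forms with a standard chart.

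The manifold $N_j$ fibres over the disc $A_j/\tau$, with general fibre $\Sigma$. Each singular fibre is a tree of spheres, made of $\Sigma/\sigma$ and exceptional curves of multiplicity one. As there are no multiple fibres, $\pi_1(\Sigma)\to\pi_1(N_j)$ is onto. This map factors through a simply connected neighborhood of a singular fibre, so $N_j$ is simply connected. By van Kampen's Theorem, $\pi_1(M_j)$ is the quotient of $\pi_1(F)$ by the relations $\phi(\gamma)=\gamma$ for the monodromies $\phi$ of $Q$. By Proposition \ref{family} iii), $u$ maps it isomorphically onto $\pi_1(X)$. The degrees of the blocks add up to one, so i) holds.

Identify the invariant classes on $\tilde M$ with the classes on $M_j$ orthogonal to the exceptional curves. Let $L\subset H^2(M_j)$ consist of those which restrict to zero on $Z$ and lie in $\ker u_!$. This subspace is defined over $\Q$. Both $\sigma$ and $\tau$ act as $-1$ on rational first homology. So the duals of the classes in $H_1(\Sigma;\Q)\otimes H_1(A_j;\Q)$ are invariant. They vanish on the fibres and on the curves $\Sigma\times\{\rm point\}$, and $u$ is constant on $\Sigma\times A_j$, so they lie in $L$. Their span contains an orthogonal sum of $2hj\geq4j$ rational hyperbolic planes. In particular ii) holds.

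{\em Step 4: the classes.} Let $\fb$ be the triple on $M_j$ defined by $\Omega$. The flat area of $A_j$ is twice that of the disc $|z|\leq r$. Lemma \ref{straight} preserves triples, and regluing along slits preserves integrals. Therefore
$$
u_!\fb=\sum_lu_!\fb_l=\fa,\qquad G(\fb)=\sum_lG(\fb_l)=I .
$$
The triple $\fb$ vanishes on $Z$. So does $u^*\fa$, because the components of $Z$ are fibres, or are assembled from components of the configurations of the blocks, or are mapped by $u$ to a point. It follows that $\mathfrak h=\fb-u^*\fa$ lies in $L\otimes\R^3$ and that $G(\mathfrak h)=0$.

Let $j\geq1$ and write $L=L_0\oplus L_1$ over $\Q$, where $L_0$ is the radical of the intersection form. By Step 3, $L_1$ contains a rational totally isotropic subspace $U$ of dimension three. By Witt's Theorem, the components of $\mathfrak h$ lie in $L_0\oplus\varphi(U)$ for some real isometry $\varphi$ of $L_1$. Being a product of reflections, $\varphi$ is a limit of rational isometries. So $\mathfrak h$ is a limit of triples whose components lie in rational totally isotropic subspaces of $L$. Choose a basis $\fe_i$ for the lattice of integral classes in such a subspace. Since $\Gamma$ is dense, we can approximate $\mathfrak h$ by triples $\sum\fe_i\otimes t_i$ as in iii). By the equivariant form of Lemma \ref{deform}, $u^*\fa+\sum\fe_i\otimes t_i$ is realized as soon as the approximation is good enough.

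{\em Step 5: taming.} We follow Thurston \cite{Th}. The fibres of $\tilde M\to\Sigma$ are $J$-holomorphic. The orientations induced by $J$ on the fibres and on the base are the given ones near $Z$, hence everywhere. The fibres have genus at least two, so there is a closed $2$-form $\omega_0$ which is positive on them. If $\omega_\Sigma$ is an area form, then $\pi^*\omega_\Sigma(v,Jv)>0$ for every non-vertical $v$. By compactness $\omega=\omega_0+c\,\pi^*\omega_\Sigma$ tames $J$ for large $c$, and after averaging it is invariant.

By cutting off a primitive we can make $\omega$ constant near each fixed point, in holomorphic coordinates in which $\iota=-1$. There its part of type $(2,0)+(0,2)$ extends to the resolution. Its $(1,1)$-part is a flat K\"ahler form, which we replace by a K\"ahler form on the resolution equal to it outside a smaller neighborhood. The result is a symplectic form taming $J$ on $M_j$.
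\end{proof}

\section{Prescribing the anti-invariant cohomology}\label{proof}
\subsection{Removing anti-invariant forms}
Unique continuation allows us to discard superfluous forms by local perturbations.

\begin{lemma}\label{trim}
Let $J$ be a tamed almost complex structure on a closed connected $4$-manifold, and let $\alpha_1,\alpha_2,\alpha_3\in\mathcal Z^-_J$ have a standard chart. For each $0\leq d\leq3$ there is a tamed $J'$ such that $H^-_{J'}$ is spanned by $[\alpha_1],\ldots,[\alpha_d]$.
\end{lemma}

\begin{proof}
Suppose that $\gamma\in\mathcal Z^-_J$ is not in the span of $\alpha_1,\ldots,\alpha_d$. On a small ball $B$ in the chart write $\Omega=dx\wedge dz$ and $\gamma=\re(g\Omega)$; then $g$ is holomorphic. Let $\varphi$ be a function with compact support in $B$, real if $d$ is odd and complex if $d$ is even. Set
$$
\psi=d\varphi\wedge d\bar x\quad\hbox{if }d\geq2,\qquad\psi=\varphi\,dx\wedge d\bar x\quad\hbox{if }d\leq1 .
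$$
For small real $t$, the form $\Omega_t=\Omega+t\psi$ defines a tamed $J_t$, equal to $J$ outside $B$. The first $d$ of the forms $\re\Omega_t$, $\im\Omega_t$, $\re(x\Omega_t)$ are closed, because $dx\wedge d\bar x$ is imaginary. They differ from $\alpha_1,\ldots,\alpha_d$ only inside a ball, so their classes are unchanged.

We claim that $h^-_{J_t}<h^-_J$ for some $\varphi$ and some small $t$. If not, by (F1), for each $\varphi$ the form $\gamma$ extends to a smooth family $\gamma_t\in\mathcal Z^-_{J_t}$. On $B$ we have $\gamma_t=\re(g_t\Omega_t)$. Its derivative at $t=0$ is a closed form with $(1,1)$-part $\re(g\psi^{1,1})$, and this part is therefore $\partial\bar\partial$-closed. If $d\geq2$, then
$$
g\psi^{1,1}=\partial(g\varphi\,d\bar x)-\varphi\,dg\wedge d\bar x .
$$
So $\partial\bar\partial\re(\varphi\chi)=0$ for all our $\varphi$, where $\chi=dg\wedge d\bar x$ if $d\geq2$ and $\chi=g\,dx\wedge d\bar x$ if $d\leq1$. Taking $\varphi$ with vanishing $1$-jet and arbitrary Hessian at a point, we get $\re\chi=0$ for $d$ odd and $\chi=0$ for $d$ even.

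For $d=3$ this says that $g_z=0$ and that $g_x$ is real, hence constant. For $d=2,1,0$ it says that $g$ is constant, a real constant, or zero, respectively. In each case $\gamma$ is a linear combination of $\alpha_1,\ldots,\alpha_d$ on $B$, and so everywhere by (F2). This contradiction proves the claim. We conclude by repeating the perturbation finitely many times in disjoint balls.
\end{proof}

\subsection{The topological type}
Let $M_j$ be as in Theorem \ref{glue}. In what follows all connected sums are taken at points of $N_j$, and $u$ is extended over the summands by a constant.

\begin{prop}\label{top}
For $j$ large there is an orientation preserving homeomorphism $M_j\#\CPb\to X_{p,q}$, with $p,q\geq2$, under which $u^*$ corresponds to the inclusion $H^2(X)\subset H^2(X_{p,q})$.
\end{prop}

\begin{proof}
We use Kreck's stable classification \cite[Theorem 2]{K} in the following form. Suppose that two closed $4$-manifolds have maps to $X$ which, together with the normal Gauss maps, give $2$-connected maps to $X\times BSO$. If they are oriented bordant over $X$, then after connected sums with copies of $S^2\times S^2$, mapped to points, they are diffeomorphic compatibly with the maps to $X$ up to homotopy.

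A map of degree one which is an isomorphism on $\pi_1$ is onto on $\pi_2$, and a $(-1)$-sphere generates $\pi_2(BSO)$. So the connectivity hypothesis holds for $M'=M_0\#\CPb$, and for $X_{p,q}$ if $q\geq1$. The bordism class over $X$ is determined by the degree and the signature. Since $\CPb\#(S^2\times S^2)\cong\CP\#2\CPb$, it follows that for all large $a,b$ the manifold $M'\#a\CP\#b\CPb$ is diffeomorphic over $X$ to some $X_{p,q}$ with $p,q\geq2$.

Next we use Boyer's classification \cite[Theorem 0.7 and Proposition 0.8]{B}. Let $V_1,V_2$ be smooth simply connected compact $4$-manifolds with the same connected boundary and with odd intersection forms. If there is an isometry of the forms which is compatible with the exact sequences
$$
0\to H_2(\partial V_i;\Z)\to H_2(V_i;\Z)\to H_2(V_i,\partial V_i;\Z)\to H_1(\partial V_i;\Z)\to0
$$
and with the identity of the boundary, then this identity extends to a homeomorphism $V_1\to V_2$.

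For the boundary $\Sigma\times S^1$, the group $H_1$ is torsion free and dual to $H_2$. So the form on $H_2(V_i;\Z)$ is the sum of the zero form on $H_2(\partial V_i;\Z)$ and a unimodular form, and any isometry of the unimodular parts gives a compatible isometry. Put $a=b^+(N_j)-b^+(N_0)$ and $b=b^-(N_j)-b^-(N_0)$. These numbers are large by Theorem \ref{glue} ii). Odd indefinite unimodular forms are classified by rank and signature, so $N_j\#\CPb$ is homeomorphic to $N_0\#\CPb\#a\CP\#b\CPb$ relative to the boundary. Extending by the identity of $Q$, we get a homeomorphism $M_j\#\CPb\to M'\#a\CP\#b\CPb$ which commutes with $u$.
\end{proof}

\subsection{Proof of the Main Theorem}
Assume b). By (F1) and (F3), $P$ is positive definite and orthogonal to $c_1(J)$. Since $w_2$ is a homotopy invariant, the component of $c_1(J)$ in $H^2(X;\Z)$ is a characteristic element. This gives a).

Assume a), and let $\fa_1,\ldots,\fa_d$ be an orthonormal basis of $P$. By Kronecker's Theorem, irrationality means that the values of this basis on $\pi_2(X)$ are dense in $\R^d$. Replace $X$ by
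$$
X\#\CPb\#(3-d)(S^2\times S^2)\cong X_{3-d,4-d},
$$
and choose on each summand $S^2\times S^2$ a class of square one whose two periods have irrational ratio. This completes the basis to a triple $\fa$ with $G(\fa)=I$, orthogonal to a characteristic element $\fc$. The values of $\fa$ on $2\pi_2(X)$ form a dense subgroup $\Gamma\subset\R^3$.

Apply Theorem \ref{glue}, with $j$ as in Proposition \ref{top}, and blow up a point of $N_j$ near which $J$ is integrable. Near this point the three forms are real parts of holomorphic forms, so they pull back to closed anti-invariant forms. The blow-up is tamed by the pull-back of a taming form plus a small multiple of a closed form which is positive on the new exceptional curve. By Proposition \ref{top}, we now have a smooth structure on $X_{p,q}$ and a tamed $J$ with three closed anti-invariant forms whose triple is
\begin{equation}\label{triple}
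\fa+\sum_i\fe_i\otimes t_i,\qquad t_i\in\Gamma .
\end{equation}
The $\fe_i$ are primitive elements of the lattice $\Lambda=H^2(p\CP\#q\CPb;\Z)$. They are orthogonal to themselves, to each other, and to the exceptional class of the last blow-up, which has odd square.

We remove the terms $\fe_i\otimes t_i$ by diffeomorphisms of the standard $X_{p,q}$ introduced by Wall \cite{W}. Fix $i$. Using the exceptional class to adjust the parity, we find an element of $\Lambda$ of even square whose product with $\fe_i$ is one. So $\fe_i$ is a standard basis vector of a hyperbolic summand of $\Lambda$, whose complement is odd and indefinite. As $p,q\geq2$, every isometry of $\Lambda$ is induced by a diffeomorphism of $p\CP\#q\CPb$ \cite[Theorem 2]{W}. Hence we can write $X_{p,q}=X'\#(S^2\times S^2)$, where $X'=X_{p-1,q-1}$, with $\fe_i$ dual to a factor of $S^2\times S^2$. In other words, $X_{p,q}$ is obtained by surgery on a small circle $\ell\subset X'$, and $\fe_i$ is dual to the linking sphere of $\ell$.

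Let $s\in\pi_2(X)$. Choose an isotopy of $\ell$ to itself which sweeps out $s$, and perform it twice, so that the framing is preserved. Extending it to an ambient isotopy, we get a diffeomorphism of $X'$ which fixes a neighborhood of $\ell$, hence a diffeomorphism of $X_{p,q}$. It changes a $2$-cycle in $X'\setminus\ell$ by a multiple of the linking sphere, the coefficient being the intersection number of the cycle with the trace of the isotopy. So, for the appropriate direction of the isotopy, it acts on $\fe_i^\perp$ by
$$
\mathfrak y\longmapsto\mathfrak y+\mathfrak y(2s)\,\fe_i .
$$
Choose $s$ with $\fa(2s)=-t_i$. This map fixes all the $\fe_k$ and cancels the $i$-th term of \eqref{triple}.

Doing this for each $i$, and transporting the smooth structure and $J$, we arrive at the triple $\fa$. Lemma \ref{trim} now gives a tamed almost complex structure with $H^-_J=P$. \qed

\subsection{Consequences}

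\begin{cor}\label{cor}
Let $X$ be a closed connected oriented smooth $4$-manifold and let $0\leq d\leq3$. Then some $X_{p,q}$ is homeomorphic to a closed $4$-manifold with a tamed almost complex structure such that $h^-_J=d$. In particular, every finitely presented group is the fundamental group of a closed tamed almost complex $4$-manifold with $h^-_J=3$.
\end{cor}

\begin{proof}
Apply the Main Theorem to $X\#\CPb\#d(S^2\times S^2)$. Take for $P$ the span of one class on each summand $S^2\times S^2$, of positive square and with irrational ratio of periods.
\end{proof}

\begin{ex}
Take $X=(S^1\times S^3)\#(S^1\times S^3)$ and $d=3$. We get a tamed almost complex manifold with $h^-_J=3$ whose fundamental group is free of rank two. It is not homotopy equivalent to any compact complex surface. Indeed, such a surface would have $b_1=2$, so it would be K\"ahler, but it would have a double cover with $b_1=3$.
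\end{ex}

\begin{rem}
The number $h^-_J$ is even for integrable $J$. So Lemma \ref{trim} alone, applied to the K\"ahler surface $E_0$ in the proof of Proposition \ref{numbers}, already contradicts the literal statement of \cite[Conjecture 2.5]{DLZ2}. Together with \cite{OAI}, it also contradicts the almost K\"ahler case announced in the preprint \cite{LU}. The content of the Main Theorem is that the topology and the classes can be prescribed as well.
\end{rem}

\begin{rem}\label{rational}
Irrationality is used only to remove the isotropic terms in \eqref{triple}. For an arbitrary $P$ of dimension at most three satisfying {\rm a)}, the same proof with $\Gamma=\R^3$ gives a smooth structure on some $X_{p,q}$ and a tamed $J$ such that the orthogonal projection to $H^2(X)$ maps $H^-_J$ isometrically onto $P$.
\end{rem}

\end{document}
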